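# Optimal Energy Decay in Rindler Spacetime

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We consider solutions of $\Box_g\psi=F'(\psi)$ on the $1+d$ dimensional Rindler wedge with surface gravity $a$. For compactly supported data in $H^{1+s}\times H^s$ we determine the optimal decay rate of the non-degenerate energy flux. For massless waves it is $e^{-\min\{1+2s,2\}a\tau}$ if $d=1$, with an extra factor $\tau$ at $s=1/2$, and $e^{-\min\{s,(d-1)/2\}a\tau}$ if $d\ge2$. For massive waves it is $e^{-sa\tau}$. In $1+1$ dimensions the last rate also holds for arbitrarily large solutions with any smooth nonnegative potential having a non-degenerate vacuum, such as the sine-Gordon and $\phi^4$ models. We also find the leading late-time behaviour of the energy of every smooth massless wave with compactly supported data in $d\geq2$.

## 1 Introduction

The Rindler wedge is the part of Minkowski spacetime covered by a family of uniformly accelerated observers. Its boundary is a bifurcate Killing horizon, which makes it the simplest model for the vicinity of a black hole. On this background we study the equation
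$$\Box_g\psi=F'(\psi).\tag{1}$$

On black hole exteriors, energy decay is usually derived from the redshift estimate and the $r^p$ hierarchy of Dafermos and Rodnianski [4, 5]. Fields on the Rindler wedge have mostly been treated by mode expansions, in connection with the Unruh effect [3]. Franzen and Sanchez Sanchez [6] brought the vector field method to this setting. They defined an energy $E^N(\tau)$, measured by local observers at the horizon and by accelerated observers far away. For $d=1$, $F=0$ and compactly supported data they proved $E^N(\tau)\le C_n\tau^{-n}$ for every $n$, and they left higher dimensions open. We know of no later improvement.

Related questions have been studied in inertial coordinates. Côte and Laurent [2] describe how the energy of linear waves is asymptotically distributed near the light cone. Decay of Klein–Gordon fields outside the cone goes back to Klainerman [9], and is used for small nonlinear solutions in [10]. Large one-dimensional waves with defocusing power nonlinearities and no mass are treated in [11, 16].

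In this article we prove upper and lower bounds of the same order for the largest value of $E^N(\tau)$ over a bounded set of data (Theorem 4.6). The result covers all dimensions, masses and Sobolev exponents $s\ge 0$, and large nonlinear fields in $1+1$ dimensions. In the setting of [6] it replaces polynomial decay by the optimal exponential rate. That case follows from d'Alembert's formula, and the work lies in the others. The nonlinear result needs no smallness, symmetry or integrability, and it allows potentials with kinks and breathers. For smooth massless waves in $d\geq2$ we also show that either $E^N$ vanishes after a finite time, or $E^N\sim ce^{-((d-1)/2+j)a\tau}$ with an integer $j\ge0$ and an explicit $c>0$ (Theorem 4.5).

The proofs use a hierarchy of weighted estimates in a null strip along the horizon. The idea of a hierarchy comes from [5]. Ours expresses the decay of the semigroup generated by the Volterra operator; see [12] for related discrete estimates. Quadratic nonlinearities are handled by a modified energy, following the normal form method [15, 8] (see [7] for small Klein–Gordon data). Here the modification has to be built on a half-line. Fractional regularity is reached by an approximation of Bona–Smith type [1].

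### 1.1 Outline of the paper

Section 2 fixes the geometry and notation. In Section 3 we reduce $E^N$ to a flux through a null segment. Section 4 contains the decay estimates and the main theorem, and Section 5 discusses them. The modified energy is constructed in Appendix A.

## 2 Preliminaries

### 2.1 Vector field method and energy currents

Solutions are real valued, and we consider four cases.

- **(W1)** $d=1$ and $F=0$.
- **(W)** $d\ge2$ and $F=0$.
- **(KG)** $d\ge1$ and $F=\frac12m^2\psi^2$ with $m>0$.
- **(NL)** $d=1$, $F\in C^\infty(\mathbb R)$, $F\ge0$, $F(0)=0$ and $F''(0)>0$.

Examples of (NL) are $F=1-\cos\psi$ and $F=\psi^2(\psi+2)^2$. Solutions in this case are global, by conservation of energy and the embedding $H^1(\mathbb R)\subset L^\infty$.

The stress-energy tensor and the current of a vector field $X$ are
$$T_{\mu\nu}=\partial_\mu\psi\,\partial_\nu\psi-g_{\mu\nu}\left(\tfrac12g^{\alpha\beta}\partial_\alpha\psi\,\partial_\beta\psi+F(\psi)\right),\qquad J^X_\mu=T_{\mu\nu}X^\nu .$$
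If $X$ is Killing and $\psi$ solves (1), then $J^X$ is conserved.

### 2.2 The Rindler solution

Let $(t,x,y)$, $y\in\mathbb R^{d-1}$, be inertial coordinates. In the wedge $x>|t|$ set
$$\sigma=x-t=a^{-1}e^{-au},\qquad V=x+t=a^{-1}e^{av},\qquad u=\tau-r,\qquad v=\tau+r .$$
Then
$$g=e^{2ar}(-d\tau^2+dr^2)+|dy|^2=d\sigma\,dV+|dy|^2 .$$
The future horizon is $\{\sigma=0\}$, and (1) becomes $4\partial_\sigma\partial_V\psi=-\Delta_y\psi+F'(\psi)$. Define
$$\mathcal T_+=\int(\partial_V\psi)^2dy,\qquad \mathcal T_-=\int(\partial_\sigma\psi)^2dy,\qquad \mathcal P=\frac14\int\left(|\nabla_y\psi|^2+2F(\psi)\right)dy .$$
For $d=1$ there is no $y$ variable. The equation gives
$$\partial_V\mathcal T_-=\partial_\sigma\mathcal P,\qquad \partial_\sigma\mathcal T_+=\partial_V\mathcal P.\tag{2}$$

Let $X=A\partial_V-B\partial_\sigma$ with $A,B\geq 0$ independent of $y$. Let $\mathcal C$ be a curve along which $\sigma$ and $V$ are nondecreasing. The flux of $J^X$ through $\mathcal C\times\mathbb R^{d-1}$ is $\int_{\mathcal C}\alpha_X$, where
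$$\alpha_X=(A\mathcal T_++B\mathcal P)\,dV+(B\mathcal T_-+A\mathcal P)\,d\sigma .\tag{3}$$

### 2.3 Notation

Fix $r_1<r_2$. As in [6], we use the foliation
$$\Sigma_{\tau_0}=\{v=\tau_0+r_1,\ r\le r_1\}\cup\{\tau=\tau_0,\ r_1\le r\le r_2\}\cup\{u=\tau_0-r_2,\ r\ge r_2\},$$
and we write $E^X(\tau)=\int_{\Sigma_\tau}\alpha_X$. On $\Sigma_\tau$,
$$V\ge V_\tau:=a^{-1}e^{a(\tau+r_1)},\qquad \sigma\le\sigma_\tau:=a^{-1}e^{a(r_2-\tau)} .$$

Data $\psi[0]=(\psi_0,\psi_1)$ are given on $\{t=0\}$ and need not vanish at $x=0$. Put
$$\|\psi[0]\|_s=\|\psi_0\|_{H^{1+s}(\mathbb R^d)}+\|\psi_1\|_{H^s(\mathbb R^d)} .$$
Fix $R>0$. A solution is *admissible* if its data are smooth, compactly supported and zero for $x\ge R$. It then vanishes on $\{\sigma\ge R,\ V\ge R\}$. We write $S(V)$ for the null segment $[0,R]\times\{V\}$.

Implicit constants may depend on $a,d,F,R,r_1,r_2$, on the vector field $N$ below, and on Sobolev indices. In case (NL) they may also depend on an upper bound $\rho$ for $\|\psi[0]\|_0$.

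For each integer $n\geq1$ fix $\Phi\in C_c^\infty((-1,0))$ with integral one and vanishing moments of orders $1,\dots,n-1$. Let $\Phi_\delta=\delta^{-1}\Phi(\cdot/\delta)$. Convolution of the data with $\Phi_\delta$ in $x$ preserves admissibility. Its Fourier multiplier is $\tilde\Phi(\delta\xi)$, where
$$|1-\tilde\Phi(\xi)|\lesssim\min\{1,|\xi|\}^n,\qquad|\tilde\Phi(\xi)|\lesssim(1+|\xi|)^{-n}.\tag{4}$$

## 3 The Vector Fields

### 3.1 The Killing vector fields

We use $\partial_V$, $L=-\partial_\sigma$ and $\partial_\tau=a(V\partial_V-\sigma\partial_\sigma)$. By (2), the form $\alpha_X$ is closed for each of them. For $V\ge R$ define
$$\mathcal L(V)=\int_0^R\mathcal T_-\,d\sigma,\qquad \mathcal B(V)=\int_0^R\sigma\mathcal T_-\,d\sigma,\qquad \Pi(V)=\int_0^R\mathcal P\,d\sigma .$$

**Proposition 3.1.** *For an admissible solution, $\mathcal L$, $\mathcal B$ and $\Pi$ are nonincreasing. Moreover, $\mathcal L(R)\lesssim\|\psi[0]\|_0^2$ and*
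$$\int_R^\infty\Pi\,dV\le R\mathcal L(R),\qquad V\Pi(V)\le2R\,\mathcal L(V/2)\quad(V\ge2R).\tag{5}$$

**Proof.** By (2), $\mathcal L'=-\mathcal P(0,V)$, $\Pi'=-\mathcal T_+(0,V)$ and $\mathcal B'=-\Pi$. Since $\mathcal B\le R\mathcal L$, integrating the last identity over $[R,\infty)$ and over $[V/2,V]$ gives (5). Stokes' theorem for $\alpha_L$ in the triangle $0\le\sigma\le V\le R$ gives $\mathcal L(R)\le\int_{\{t=0,\,x>0\}}(\mathcal T_-+\mathcal P)\,dx$. ∎

### 3.2 The local energy vector field $N$

Let $N=N^u(r)\partial_u+N^v(r)\partial_v$ have continuous coefficients with
$$N^v\asymp1,\qquad N^u\asymp1+e^{-2ar}.$$
This holds for every $\tau$-invariant field in the $(u,v)$-plane that is regular and future timelike up to the horizon and equals $\partial_\tau$ for large $r$. In particular it holds for the field $N$ of [6].

In (3) we then have $A=aN^vV\asymp V$ and $B=aN^u\sigma\asymp\sigma+V^{-1}$. On $\Sigma_\tau$ the latter is comparable to $e^{-a\tau}$. Hence
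$$E^N(\tau)\asymp E^{\partial_\tau}(\tau)+e^{-a\tau}E^L(\tau).\tag{6}$$

**Proposition 3.2.** *Let $\psi$ be admissible, and let $\tau\geq0$ be so large that $V_\tau\ge2R$ and $\sigma_\tau\le R$. Then*
$$E^N(\tau)\lesssim\mathcal L(V_\tau/2).\tag{7}$$
*If $\mathcal L(V)\to0$ as $V\to\infty$, then also*
$$E^{\partial_\tau}(\tau)\ge a\int_{\{t=0,\,x>0\}}\big(x\mathcal T_--V_\tau(\mathcal T_++\mathcal P)\big)\,dx .\tag{8}$$

**Proof.** For $X=L$ or $X=\partial_\tau$ and large $V'$, Stokes' theorem gives
$$\int_{\Sigma_\tau\cap\{V\le V'\}}\alpha_X+\int_{S(V')\cap\{\sigma\ge\sigma_\tau\}}\alpha_X=\int_{S(V_\tau)}\alpha_X .$$
We have $\int_{S(V)}\alpha_L=\mathcal L(V)$, and by (5)
$$\int_{S(V)}\alpha_{\partial_\tau}=a(\mathcal B+V\Pi)\le3aR\,\mathcal L(V/2).$$
Together with (6) this proves (7).

If $\mathcal L\to0$, letting $V'\to\infty$ shows that $E^{\partial_\tau}(\tau)=\int_{S(V_\tau)}\alpha_{\partial_\tau}$. This equals the flux through $\{t=0,x>0\}$ minus the horizon flux $a\int_0^{V_\tau}V\mathcal T_+(0,V)\,dV$. Conservation of $J^{\partial_V}$ bounds $\int_0^{V_\tau}\mathcal T_+(0,V)\,dV$ by $\int_{\{t=0,x>0\}}(\mathcal T_++\mathcal P)\,dx$. This proves (8). ∎

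## 4 Energy Decay

For a function $w$ on the strip $0\le\sigma\le R$ we write $e_k=e_k[w]=\int_0^R|\partial_\sigma^kw|^2d\sigma$. All our functions vanish for $\sigma\ge R$, so $e_k\asymp\|w\|^2_{H^k(0,R)}$ by Poincaré's inequality.

### 4.1 The linear hierarchy

**Proposition 4.1.** *Let $w(\sigma,z)$ be smooth for $\sigma,z\ge0$, vanish for $\sigma\ge R$, and solve $\partial_\sigma\partial_zw=w$. Then for all integers $k,n\ge0$,*
$$e_k(z)\lesssim(1+z)^{-n}e_{k+n}(0).\tag{9}$$

**Proof.** The equation gives $e_0'=-|\partial_zw(0,z)|^2$ and $e_{k+1}'=-|\partial_\sigma^kw(0,z)|^2$, so every $e_k$ is nonincreasing. Further,
$$\frac d{dz}\int_0^R\sigma|\partial_\sigma^{k+1}w|^2d\sigma=\int_0^R\sigma\,\partial_\sigma|\partial_\sigma^kw|^2d\sigma=-e_k .$$
Integration over $[z/2,z]$ gives $z\,e_k(z)\le2R\,e_{k+1}(z/2)$. Iterate this for $z\ge1$, and use Poincaré's inequality for $z\le1$. ∎

Let $(\xi,\eta)$ be dual to $(x,y)$, and let $\mathcal F$ be the unitary Fourier transform in these variables. With $m=0$ in case (W), set
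$$\mu^2=|\eta|^2+m^2,\qquad\omega^2=\xi^2+\mu^2,\qquad\mathcal E(\xi,\eta)=|\mathcal F\psi_1|^2+\omega^2|\mathcal F\psi_0|^2 .$$

**Proposition 4.2.** *In cases (W) and (KG), admissible solutions satisfy, for every integer $n\ge1$ and all $V\ge\max\{2R,1\}$,*
$$\mathcal L(V)\lesssim\iint\min\Big\{1,\frac{\omega^2}{\mu^2V}\Big\}^n\mathcal E\,d\xi\,d\eta.\tag{10}$$

**Proof.** Let $\hat\psi$ be the unitary Fourier transform in $y$ alone, and fix $\eta$ with $\mu>0$. Then $\hat\psi$ solves the $1+1$ Klein–Gordon equation with mass $\mu$. Proposition 4.1 applies with $z=\mu^2(V-R)/4$.

On the plane waves $e^{i(\xi x\pm\omega t)}$, the operator $\partial_\sigma$ acts by a factor of modulus at most $\omega$. Apply the triangle estimate from Proposition 3.1 to $\partial_\sigma^\ell\hat\psi$, for an integer $\ell\ge0$. It bounds $e_{\ell+1}[\hat\psi]$ on $S(R)$ by $C\int\omega^{2\ell}\mathcal E\,d\xi$, with $C$ independent of $\mu$. By (9),
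$$e_1[\hat\psi](V)\lesssim\delta^{2\ell}\int\omega^{2\ell}\mathcal E\,d\xi,\qquad\delta=(\mu^2V)^{-1/2}.$$

Split the data of $\hat\psi$ into their convolution with $\Phi_\delta$ and a remainder. Use $\ell=n$ for the first part and $\ell=0$ for the second. By (4),
$$e_1[\hat\psi](V)\lesssim\int\Big[\Big(\frac{\delta\omega}{1+\delta|\xi|}\Big)^{2n}+\min\{1,\delta|\xi|\}^{2n}\Big]\mathcal E\,d\xi .$$
Since $\delta\mu\le1$, we have $\delta\omega\le1+\delta|\xi|$. The bracket is therefore at most $2\min\{1,\delta\omega\}^{2n}$. Now integrate in $\eta$. ∎

### 4.2 Large nonlinear fields

In this subsection we are in case (NL), so $\mathcal L=e_1$. After a dilation of $(t,x)$ we may assume $F''(0)=4$. With $f=F'/4$ the equation reads
$$\partial_\sigma\partial_V\psi=f(\psi),\qquad f(0)=0,\quad f'(0)=1 .$$

We first show that $\psi$ becomes small in the strip. By Cauchy–Schwarz and (5),
$$\Big|\int_0^{\psi(\sigma,V)}\sqrt{F(p)}\,dp\Big|\le\int_0^R\sqrt{F(\psi)}\,|\partial_\sigma\psi|\,d\sigma\lesssim V^{-1/2}.$$
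Since $F\ge0$ everywhere and $F(p)\asymp p^2$ near $0$, this forces $\psi$ to be small for large $V$, and then $e_0\asymp\Pi$. Thus there is $V_*\geq 2R$, depending only on $F,R,\rho$, such that for $V\ge V_*$
$$\sup_{0\le\sigma\le R}|\psi|\lesssim V^{-1/4},\qquad e_0(V)\lesssim V^{-1}e_1(V/2),\qquad\int_{V_*}^\infty e_0\,dV\lesssim1 .\tag{11}$$

The next estimate is the main step. It is proved in Appendix A.

**Proposition 4.3.** *Let $\psi,\tilde\psi$ be admissible with $\|\psi[0]\|_0,\|\tilde\psi[0]\|_0\le\rho$, and set*
$$q=\int_0^1f'(\lambda\psi+(1-\lambda)\tilde\psi)\,d\lambda .$$
*There is $V_0\ge V_*$, depending only on $F,R,\rho$, with the following property. If $\phi$ is smooth on $\{\sigma\geq0,\ V\geq V_0\}$, vanishes for $\sigma\ge R$ and solves $\partial_\sigma\partial_V\phi=q\phi$, then*
$$e_1[\phi](V)\lesssim e_1[\phi](V_0)\qquad\text{for all }V\ge V_0 .$$

We enlarge $V_0$ if necessary, so that $V_0\ge1$ and $|\psi|\le1$ in the strip for $V\ge V_0$.

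**Proposition 4.4.** *Let $\psi,\tilde\psi$ be as above and $V\geq V_0$. Then*
$$e_1[\psi-\tilde\psi](V)\lesssim\|\psi[0]-\tilde\psi[0]\|_0^2 .\tag{12}$$
*If $s\ge0$ and $\|\psi[0]\|_s\le\rho$, then $\mathcal L(V)\lesssim V^{-s}$.*

**Proof.** *Step 1: bounded times.* On the slab $0\le t\le V_0+1$, energy conservation bounds $\psi$ and $\tilde\psi$ in $L^\infty$. We use the linear energy estimate, Moser's inequality
$$\|f(\psi)\|_{H^n}\le C(\|\psi\|_\infty)\|\psi\|_{H^n},$$
and Grönwall's lemma, and we recover higher time derivatives from the equation. This bounds $\psi$ in $H^{n+1}$ of the slab by $C\|\psi[0]\|_n$. In the same way $\psi-\tilde\psi$ is bounded in $H^1$ by $C\|\psi[0]-\tilde\psi[0]\|_0$.

Since $\partial_V\partial_\sigma^{n+1}\psi=\partial_\sigma^nf(\psi)$ is then bounded in $L^2$, we can take the trace of $\partial_\sigma^{n+1}\psi$ on $S(V_0)$. The same applies to $\partial_\sigma(\psi-\tilde\psi)$. Hence (12) holds at $V=V_0$, and
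$$e_{n+1}[\psi](V_0)\lesssim\|\psi[0]\|_n^2 .$$

*Step 2: first order estimates.* Proposition 4.3 with $\phi=\psi-\tilde\psi$ gives (12). With $\tilde\psi=\psi$ and $\phi=\partial_\sigma\psi$ it gives $e_2(V)\lesssim\|\psi[0]\|_1^2$.

*Step 3: boundedness implies decay.* Let $n\ge1$, and suppose $e_{n+1}\le M$ on $[V_0,\infty)$. By the Gagliardo–Nirenberg inequality,
$$e_1\lesssim e_0^{n/(n+1)}e_{n+1}^{1/(n+1)}.$$
By (11), the function $b(V)=V^ne_1(V)/M$ therefore satisfies $b(V)\le Cb(V/2)^{n/(n+1)}$ for $V\ge2V_0$. It is also bounded by a constant on $[V_0,2V_0]$. Induction over dyadic intervals gives $b\lesssim1$, that is, $e_1\lesssim MV^{-n}$. With Step 2 we obtain the case $n=1$ of
$$e_1(V)\lesssim V^{-n}\big(1+\|\psi[0]\|_n^2\big).\tag{13}$$

*Step 4: higher orders.* Let $n\ge2$ and $k=n+1$. We now allow constants to depend on a bound for $\|\psi[0]\|_1$. By (11) and the case $n=1$ of (13), $e_0\lesssim V^{-2}$. The linear part of $f$ contributes $-|\partial_\sigma^{k-1}\psi(0,V)|^2\le0$ to $e_k'$. Since $f(p)-p$ vanishes to second order at $0$, the Moser and Gagliardo–Nirenberg inequalities give
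$$\|f(\psi)-\psi\|_{H^{k-1}(0,R)}\lesssim\|\psi\|_{L^\infty(0,R)}\|\psi\|_{H^{k-1}(0,R)}\lesssim e_0^{\frac12+\frac1{4k}}\,e_k^{\frac12-\frac1{4k}} .$$
Thus $e_k'\lesssim V^{-1-\frac1{2k}}(1+e_k)$. Grönwall's lemma and Step 1 give $e_k\lesssim1+\|\psi[0]\|_n^2$, and Step 3 gives (13).

*Step 5: real $s$.* The case $s=0$ is Proposition 3.1. For $s>0$ let $n=\lceil s\rceil$ and $\delta=V^{-1/2}$. Let $\psi^\delta$ be the solution with data $\Phi_\delta*\psi[0]$. By (4),
$$\|\psi[0]-\psi^\delta[0]\|_0\lesssim\delta^s,\qquad\|\psi^\delta[0]\|_n\lesssim\delta^{s-n},\qquad\|\psi^\delta[0]\|_s\lesssim1 .$$
If $n\ge2$ then $s>1$, so the constant in (13) for $\psi^\delta$ is uniform in $\delta$. Combining (12) and (13),
$$e_1[\psi](V)\lesssim\delta^{2s}+V^{-n}\delta^{2(s-n)}=2V^{-s}.$$
∎

### 4.3 Late-time asymptotics for massless waves

For smooth $w_0$ on $[0,\infty)$ vanishing for $\sigma\ge R$, and for $\alpha>0$, define
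$$I^\alpha w_0(\sigma)=\frac1{\Gamma(\alpha)}\int_\sigma^\infty(\sigma'-\sigma)^{\alpha-1}w_0(\sigma')\,d\sigma',\qquad D^\alpha=I^{k-\alpha}(-\partial_\sigma)^k,$$
where $k>\alpha$ is an integer. Then $I^\alpha D^\alpha w_0=w_0$.

In case (W), the function $\hat\psi(\sigma,R,\eta)$ is entire in $\eta$. Let $p_j(\sigma,\eta)$, $\sigma\ge0$, be the homogeneous term of degree $j$ in its Taylor series at $\eta=0$.

**Theorem 4.5.** *Let $\psi$ be admissible in case (W). If every $p_j$ vanishes identically, then $E^N(\tau)=0$ as soon as $V_\tau\ge R$. Otherwise let $j$ be the least index with $p_j\not\equiv0$, and put $\gamma=\frac{d-1}2+j$. Then*
$$\lim_{\tau\to\infty}e^{\gamma a\tau}E^N(\tau)=a\,c_j\int_{\Sigma_0}N^vV^{-1-\gamma}\,dV,\tag{14}$$
*where*
$$c_j=\frac{4^\gamma}2\int_{S^{d-2}}\int_0^\infty\sigma^{\gamma+1}\,|D^{\gamma+1}p_j(\sigma,\nu)|^2\,d\sigma\,d\nu>0 .$$
*Every $j\ge0$ occurs. We have $j=0$ exactly when*
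$$G(x):=\frac12\int(\psi_1-\partial_x\psi_0)(x,y)\,dy$$
*does not vanish identically on $x>0$.*

Here $S^0$ carries the counting measure. For $d=3$ and $j=0$ the constant is $c_0=\pi^{-1}\int_0^\infty x^2G'(x)^2dx$.

**Proof.** The solution in Proposition 4.1 with initial value $w_0$ is $w=e^{-zI}w_0$, where $I=I^1$. In particular
$$\hat\psi(\cdot,V,\eta)=e^{-zI}\hat\psi(\cdot,R,\eta),\qquad z=|\eta|^2(V-R)/4 .$$
If every $p_j$ vanishes, then $\psi=0$ for $\sigma\geq0$ and $V\ge R$. This is the first claim.

Otherwise, Taylor's theorem shows that for every $k$ and all $\eta$,
$$\|\hat\psi(\cdot,R,\eta)\|_{H^k(0,R)}\lesssim|\eta|^j,\qquad\|\hat\psi(\cdot,R,\eta)-p_j(\cdot,\eta)\|_{H^k(0,R)}\lesssim|\eta|^{j+1}.$$
Constants in this proof may depend on $\psi$. By (9), Sobolev embedding and $\partial_zw=-Iw$,
$$\sup_\sigma\big(|w|+|\partial_\sigma w|+|\partial_zw|\big)\lesssim(1+z)^{-n}\|w_0\|_{H^{2n+2}(0,R)} .$$
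Apply Plancherel's theorem and substitute $\eta=2\zeta/\sqrt{V-R}$, so that $z=|\zeta|^2$. Uniformly in $\sigma\in[0,R]$ we get
$$\mathcal T_-\lesssim V^{-\gamma},\qquad\mathcal P\lesssim V^{-1-\gamma},\qquad V^{2+\gamma}\mathcal T_+=c(\sigma)+O(V^{-1/2}).\tag{15}$$
The function $c$ is continuous, and in polar coordinates it is
$$c(\sigma)=\frac{4^\gamma}2\int_{S^{d-2}}\int_0^\infty z^{\gamma+1}\big|\partial_ze^{-zI}p_j(\cdot,\nu)(\sigma)\big|^2dz\,d\nu .$$

To evaluate $c(0)$, write $w_0=I^\alpha D^\alpha w_0$ and sum the exponential series:
$$\partial_ze^{-zI}w_0(0)=-\sum_{k\ge0}\frac{(-z)^k}{k!}I^{k+1+\alpha}D^\alpha w_0(0)=-z^{-\alpha/2}\int_0^\infty J_\alpha(2\sqrt{z\sigma})\,\sigma^{\alpha/2}D^\alpha w_0\,d\sigma .$$
Here $J_\alpha$ is the Bessel function. By Plancherel's theorem for the Hankel transform, the kernel $J_\alpha(2\sqrt{z\sigma})$ defines a unitary operator on $L^2(0,\infty)$. Taking $\alpha=\gamma+1$ gives $c(0)=c_j$. This is positive because $D^\alpha$ is injective.

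Now insert (15) into (3). On $\Sigma_\tau$ both $B$ and $\sigma$ are $O(e^{-a\tau})$. Hence the three terms other than $A\mathcal T_+dV$ contribute $O(e^{-(\gamma+1)a\tau})$. The map $(\sigma,V)\mapsto(e^{-a\tau}\sigma,e^{a\tau}V)$ takes $\Sigma_0$ to $\Sigma_\tau$ and preserves $N^v$. Changing variables in the remaining term, we obtain (14) by dominated convergence.

Finally, $\int\psi\,dy$ solves the $1+1$ wave equation, so $-\partial_\sigma p_0=(2\pi)^{-(d-1)/2}G(\sigma)$. This characterises $j=0$. Applying $\partial_{y_1}^j$ to a solution of index $0$ produces one of index $j$. ∎

### 4.4 Optimal decay for solutions with compactly supported initial data

**Theorem 4.6.** *Fix $R,\rho>0$ and $s\ge0$. Let $\mathcal W_s(\tau)$ be the supremum of $E^N(\tau)$ over all solutions of (1) whose data are supported in the ball of radius $R$ about the origin and satisfy $\|\psi[0]\|_s\le\rho$. Then, for all sufficiently large $\tau$,*
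$$\mathcal W_s(\tau)\asymp\begin{cases}e^{-\min\{1+2s,\,2\}a\tau}&\text{in case (W1), }s\ne\frac12,\\[2pt] \tau e^{-2a\tau}&\text{in case (W1), }s=\frac12,\\[2pt] e^{-\min\{s,\,(d-1)/2\}a\tau}&\text{in case (W)},\\[2pt] e^{-sa\tau}&\text{in cases (KG) and (NL)}.\end{cases}$$
*The constants may depend on $\rho$, which need not be small. Moreover, $E^N(\tau)\to0$ for every solution with compactly supported data in $H^1\times L^2$.*

**Proof.** It suffices to prove the upper bounds for smooth data supported in a slightly larger ball. Indeed, fluxes through compact parts of $\Sigma_\tau$ depend continuously on the data in $H^1\times L^2$. So the estimates pass to the limit by Fatou's lemma.

*Case (W1).* Here $\partial_\sigma\psi=-G(\sigma)$ with $G=\frac12(\psi_1-\partial_x\psi_0)$, and $\partial_V\psi=0$ for $V\ge R$. Thus, for large $\tau$,
$$E^N(\tau)\asymp e^{-a\tau}\int_0^{\epsilon}G^2dx,\qquad\epsilon=\sigma_\tau\asymp e^{-a\tau}.$$
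Split $G$ at frequency $1/\epsilon$. Estimate the low part in $L^\infty$ and the high part in $L^2$. This gives
$$\int_0^\epsilon G^2dx\lesssim\Big(\epsilon\int_{|\xi|\le1/\epsilon}(1+|\xi|)^{-2s}d\xi+\epsilon^{2s}\Big)\|G\|_{H^s}^2 .$$
The factor is comparable to $\epsilon^{2s}$, $\epsilon\log(1/\epsilon)$ and $\epsilon$ for $s<\frac12$, $s=\frac12$ and $s>\frac12$ respectively.

To see that it is attained, take $\psi_0=0$ and a bump function $\chi\ge0$, supported in $(-R,R)$, with $\chi=1$ near $0$.

- For $s<\frac12$ use $G=\chi(x/\epsilon)$, which has $\|G\|_{H^s}^2\lesssim\epsilon^{1-2s}$.
- For $s>\frac12$ use $G=\chi$.
- For $s=\frac12$ use $G=\sum_{i=1}^\ell\chi(2^ix)$ with $2^{-\ell}\asymp\epsilon$. Then $\int_0^\epsilon G^2\gtrsim\epsilon\ell^2$. Also $|\mathcal FG|\lesssim(1+|\xi|)^{-1}(1+\epsilon|\xi|)^{-1}$, so $\|G\|^2_{H^{1/2}}\lesssim\ell$.

Normalising $G$ gives the lower bounds.

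*Upper bounds in the other cases.* By (7) it is enough to estimate $\mathcal L$. Case (NL) is Proposition 4.4. In case (KG), choose $n\ge s$ in (10). The weight is at most $(\omega^2/(m^2V))^s$, so $\mathcal L\lesssim V^{-s}\|\psi[0]\|_s^2$.

In case (W), let $\gamma=\min\{s,\frac{d-1}2\}$ and $n>\frac{d-1}2$. Put $\bar{\mathcal E}(\xi)=\int\mathcal E\,d\eta$. The functions $\psi_1$ and $\nabla\psi_0$ have bounded support in $y$, so Cauchy–Schwarz gives $\sup_\eta\mathcal E\lesssim\bar{\mathcal E}(\xi)$. The weight in (10) is bounded by a constant times
$$V^{-n}+\min\{1,\xi^2/(|\eta|^2V)\}^n .$$
The second term is at most $1$, and its integral in $\eta$ is $C(\xi^2/V)^{(d-1)/2}$. Therefore
$$\mathcal L(V)\lesssim\int\Big(V^{-n}+\min\big\{1,(\xi^2/V)^{(d-1)/2}\big\}\Big)\bar{\mathcal E}\,d\xi\lesssim V^{-\gamma}\|\psi[0]\|_s^2 .$$

For data only in $H^1\times L^2$, we get $\mathcal L\to0$ from (10) by dominated convergence. In case (NL) we get it from (12) and approximation by smooth data. Hence $E^N\to0$.

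*Lower bounds in the other cases.* Fix a nonzero bump function $\chi$ supported in the part $x>0$ of the ball. For large $\lambda$ take
$$\psi_0=\kappa\lambda^{-1-s}\chi\cos(\lambda x),\qquad\psi_1=-\partial_x\psi_0 .$$
A small constant $\kappa>0$, independent of $\lambda$, ensures $\|\psi[0]\|_s\le\rho$. On $\{t=0\}$ we have
$$\mathcal T_+=0,\qquad\int x\mathcal T_-\,dx\ge c\lambda^{-2s},\qquad\int\mathcal P\,dx\le C\lambda^{-2-2s}.$$
We have shown that $\mathcal L\to0$, so (8) applies. Choosing $\lambda^2=2CV_\tau/c$ gives
$$E^N(\tau)\gtrsim\lambda^{-2s}\asymp e^{-sa\tau}.$$
In case (W) with $s>\frac{d-1}2$, use instead a fixed solution with $j=0$ in Theorem 4.5. ∎

## 5 Discussion

### 5.1 Comparison with the polynomial estimate

In case (W1) compact support can be dropped. Prescribe data on $\Sigma_0$, and note that $\mathcal T_-$ depends only on $\sigma$ and $\mathcal T_+$ only on $V$. Then (3) gives, for $\tau\ge r_2-r_1$,
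$$E^N(\tau)\lesssim e^{-a\tau}E^N(0)+\int_{\Sigma_0\cap\{v\ge\tau+r_1\}}(\partial_v\psi)^2dv .$$
For large $\tau$ we have $r\gtrsim\tau$ on the domain of the last integral. It is therefore at most $C\tau^{-n}\int r^n(\partial_v\psi)^2dv$, taken over the outgoing ray where $r\ge1$. This recovers the weighted estimate in the main theorem of [6].

### 5.2 Comparison with Schwarzschild spacetime

On Schwarzschild, uniform decay estimates lose derivatives because of the photon sphere [14]. Rindler spacetime has no photon sphere. Nevertheless $\mathcal W_0(\tau)\asymp1$ as soon as there is a mass or a transverse direction, so a loss of derivatives is unavoidable here too.

Geodesics give an interpretation of this. A geodesic with momentum $(\omega,\xi,\eta)$ that starts at $(t,x)=(0,x_0)$ meets the horizon at $V=x_0+x_0(\omega+\xi)^2/\mu^2$. Fast particles moving almost in the direction of the acceleration thus stay in the wedge for a long time without reaching null infinity. This accounts for the weight in (10).

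Natário and Schiappa [13] found that Rindler spacetime has no quasinormal modes at fixed transverse momentum. The discrete rates in Theorem 4.5 do not conflict with this, since they come from the limit $\eta\to0$.

### 5.3 Inertial observers

In case (NL), conservation of $J^{\partial_t}$ shows that the inertial energy in $\{x>t\}$ at time $t\geq R/2$ equals $\mathcal L(2t)+\Pi(2t)$. By Proposition 4.4 and (5), this is $O(t^{-s})$. So the energy of a large solution enters the light cone at the linear rate, whatever coherent structures form inside. Our argument does not cover degenerate vacua, $F''(0)=0$, or nonlinear fields in $d\ge2$.

## Appendix A. The modified energy

We prove Proposition 4.3. Subscripts $\sigma$ and $V$ denote derivatives. Put
$$\beta=f''(0),\qquad p=\tfrac12(\psi+\tilde\psi),\qquad h=p_\sigma,\qquad W=|\psi|+|\tilde\psi|,\qquad W_1=|\psi_\sigma|+|\tilde\psi_\sigma|,$$
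and let $\kappa(V)=\|W\|_{L^2(0,R)}$.

Let $\epsilon\in(0,1)$. By (11) we can choose $V_0$ so that $W\le\epsilon^2$ in the strip for $V\ge V_0$. All constants below are independent of $\epsilon$ and $V_0$. We have $\|W_1\|_{L^2(0,R)}\lesssim1$ and $\int_{V_0}^\infty\kappa^2dV\lesssim1$. Since $h_{\sigma V}=\frac12\big(f'(\psi)\psi_\sigma+f'(\tilde\psi)\tilde\psi_\sigma\big)$, we also have
$$|q-1|\lesssim W,\qquad|q_\sigma-\beta h|+|h_{\sigma V}-h|\lesssim WW_1 .\tag{16}$$

Fix $\sigma_0\in[0,R)$ and work on the half-line $\sigma>\sigma_0$. Until the last step we translate $\sigma_0$ to $0$, and norms and $\sigma$-integrals refer to this half-line. Let $Y_0=\|\phi\|_2$ and $Y_1=\|\phi_\sigma\|_2$. Then $Y_0\le RY_1$ and $\|\phi\|_\infty^2\le2Y_0Y_1$. Integration by parts and (16) give
$$\frac d{dV}Y_1^2=-q\phi^2\big|_{\sigma=0}-\beta\int h\phi^2\,d\sigma+O(\kappa Y_0Y_1).\tag{17}$$
It remains to remove the cubic term.

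**The correction.** Let $\Gamma_\theta(\sigma)=(4\pi\theta)^{-1/2}e^{-\sigma^2/4\theta}$. The Neumann and Dirichlet heat semigroups $\mathsf N_\theta$ and $\mathsf D_\theta$ have kernels $\Gamma_\theta(\sigma-\sigma')\pm\Gamma_\theta(\sigma+\sigma')$. They satisfy $\partial_\sigma\mathsf N_\theta=\mathsf D_\theta\partial_\sigma$. Their difference $\mathsf B_\theta=\mathsf N_\theta-\mathsf D_\theta$ has kernel $2\Gamma_\theta(\sigma+\sigma')$. Define
$$H=\mathsf N_\theta h,\qquad Z=\mathsf N_\theta\phi,\qquad Q(V)=\int_0^\infty\!\!\int H_\sigma Z_\sigma^2\,d\sigma\,d\theta .$$
Since $h$ and $\phi$ are smooth with bounded support, the $\sigma$-integrals of the cubic expressions below are bounded as $\theta\to0$ and are $O(\theta^{-2})$ as $\theta\to\infty$. This justifies integrating them in $\theta$ and differentiating $Q$.

The Neumann condition gives
$$\partial_\theta\int HZ^2\,d\sigma=-2\int(HZ_\sigma^2+2H_\sigma ZZ_\sigma)\,d\sigma ,$$
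and $\int HZ^2d\sigma\to0$ as $\theta\to\infty$. Hence
$$\int h\phi^2\,d\sigma=2\iint(HZ_\sigma^2+2H_\sigma ZZ_\sigma)\,d\sigma\,d\theta .$$
On the other hand,
$$\partial_VH_\sigma=H-\mathsf B_\theta h+\mathsf D_\theta(h_{\sigma V}-h),\qquad\partial_VZ_\sigma=Z-\mathsf B_\theta\phi+\mathsf D_\theta((q-1)\phi).$$
It follows that
$$Q'=\frac12\int h\phi^2\,d\sigma-I_1+I_2,\tag{18}$$
where
$$I_1=\iint\big(Z_\sigma^2\,\mathsf B_\theta h+2H_\sigma Z_\sigma\,\mathsf B_\theta\phi\big),\qquad I_2=\iint\big(Z_\sigma^2\,\mathsf D_\theta(h_{\sigma V}-h)+2H_\sigma Z_\sigma\,\mathsf D_\theta((q-1)\phi)\big).$$

**Kernel bounds.** Extend $\phi$ by zero to $\sigma<0$. The kernel formulas give
$$\|Z_\sigma\|_2\lesssim\min\{Y_1,\theta^{-1/2}Y_0\},\qquad|Z_\sigma|\lesssim\theta^{-1/2}\,\Gamma_{2\theta}*|\phi|,\qquad\|H_\sigma\|_2\lesssim\theta^{-1/2}.$$
For $\sigma,\sigma'\geq0$ we have $\Gamma_\theta(\sigma+\sigma')\lesssim\theta^{1/2}\Gamma_\theta(\sigma)\Gamma_\theta(\sigma')$. Therefore
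$$|\mathsf B_\theta\phi|\lesssim\theta^{1/2}\,\Gamma_\theta(\sigma)\int\Gamma_\theta|\phi|\,d\sigma' .$$
There are two ways to estimate $h=p_\sigma$. We can use $\|h\|_2\lesssim1$, or we can integrate by parts and use $\|p\|_\infty\le\epsilon^2$. Taking the geometric mean of the two results gives
$$\|H_\sigma\|_\infty\lesssim\min\{\theta^{-3/4},\epsilon^2\theta^{-1}\}\le\epsilon\theta^{-7/8},\qquad|\mathsf B_\theta h|\lesssim\min\{\theta^{1/4},\epsilon^2\}\,\Gamma_\theta\le\epsilon\theta^{1/8}\,\Gamma_\theta .$$

**The size of $Q$.** These bounds and $Y_0\le RY_1$ give
$$|Q|\lesssim\epsilon Y_1^2\int_0^\infty\theta^{-7/8}\min\{1,\theta^{-1}\}\,d\theta\lesssim\epsilon Y_1^2 .\tag{19}$$

**The term $I_1$.** We use Jensen's inequality, $\Gamma_\theta*\Gamma_{2\theta}=\Gamma_{3\theta}$ and $\Gamma_\theta\lesssim\Gamma_{3\theta}$. They yield
$$\int Z_\sigma^2\,\Gamma_\theta\,d\sigma\lesssim\theta^{-1}\int\Gamma_{3\theta}\,\phi^2d\sigma,\qquad\int|Z_\sigma\,\mathsf B_\theta\phi|\,d\sigma\lesssim\int\Gamma_{3\theta}\,\phi^2d\sigma .$$
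Consequently
$$|I_1|\lesssim\epsilon\int\phi^2\int_0^\infty\theta^{-7/8}\Gamma_{3\theta}(\sigma)\,d\theta\,d\sigma=C\epsilon\int\sigma^{-3/4}\phi^2\,d\sigma .\tag{20}$$

**The term $I_2$.** By (16),
$$\|\mathsf D_\theta(h_{\sigma V}-h)\|_\infty\lesssim\theta^{-1/2}\kappa,\qquad\|\mathsf D_\theta((q-1)\phi)\|_\infty\lesssim\theta^{-1/4}\kappa\,(Y_0Y_1)^{1/2}.$$
Splitting the $\theta$-integrals at $\theta=Y_0^2/Y_1^2$, we obtain
$$\begin{aligned}|I_2|&\lesssim\kappa\int_0^\infty\theta^{-1/2}\min\{Y_1^2,\theta^{-1}Y_0^2\}\,d\theta+\kappa(Y_0Y_1)^{1/2}\int_0^\infty\theta^{-3/4}\min\{Y_1,\theta^{-1/2}Y_0\}\,d\theta\\&\lesssim\kappa Y_0Y_1 .\end{aligned}\tag{21}$$

**Conclusion.** The cubic terms in (17) and (18) cancel in $Y_1^2+2\beta Q$. Undoing the translation and using (20) and (21), we have for every $\sigma_0\in[0,R)$
$$\frac d{dV}\big(Y_1^2+2\beta Q\big)+q\phi^2\big|_{\sigma=\sigma_0}\lesssim\epsilon\int_{\sigma_0}^R(\sigma-\sigma_0)^{-3/4}\phi^2\,d\sigma+\epsilon Y_0^2+\epsilon^{-1}\kappa^2Y_1^2 .$$
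For small $\epsilon$ we have $q\ge\frac12$, and (19) gives $|2\beta Q|\le\frac12Y_1^2$. Define the finite quantity
$$\Lambda(V)=\sup_{0\le\sigma\le R}\int_{V_0}^V\phi(\sigma,V')^2\,dV' .$$
Integrate the differential inequality over $[V_0,V]$. The first two terms on the right contribute at most $C\epsilon\Lambda(V)$. Also $Y_1^2\le e_1[\phi]$, with equality for $\sigma_0=0$. Now add the inequality for $\sigma_0=0$ to the supremum over all $\sigma_0$. This gives
$$e_1[\phi](V)+\Lambda(V)\le6\,e_1[\phi](V_0)+C\epsilon\Lambda(V)+C\epsilon^{-1}\int_{V_0}^V\kappa^2\,e_1[\phi]\,dV' .$$
Fix $\epsilon$ with $C\epsilon\le1$, which also fixes $V_0$. The term $C\epsilon\Lambda$ is absorbed on the left. Since $\int_{V_0}^\infty\kappa^2dV\lesssim1$, Grönwall's lemma completes the proof. ∎
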